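\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AQ}{\widetilde{Q}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rk}{rk}

\title{An Iterated Laser Method and the Asymptotic Subrank\\ of Tight Tensors with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic subrank $\AQ(T)$ measures how large a diagonal can be extracted from the powers of a tensor $T$. In 1991, Strassen used the laser method to show that for tight tensors of order three it is given by an entropy formula. The formula can fail in higher order, and it has been open even for the Dicke tensors $D_\lambda$, the sums of all rearrangements of a word of length $k$ with letter counts $\lambda$. We prove that for every $\lambda$,
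$$\AQ(D_\lambda)=2^{H(\lambda/k)},$$
which settles a conjecture of Vrana and Christandl and of Arunachalam, Vrana and Zuiddam.

More generally, we determine exactly which symmetries force Strassen's formula. For $k\ge4$, it holds for all tight supports with symmetry group $G\le S_k$ if and only if $G$ is primitive, or fixes one index and is primitive on the others. The proof uses a random zeroing-out step, similar to that of the refined laser method of Alman and Vassilevska Williams, so that the laser method can be run in several rounds with no loss in the exponent.
\end{abstract}

\section{Introduction}

How many independent terms can be extracted from a large power of a tensor? This question underlies the laser method for matrix multiplication, the constructions of multicolored sum-free sets, and the distillation of multipartite entanglement. The growth rate of the answer is the \emph{asymptotic subrank} $\AQ(T)$. When the only allowed operation is to set variables to zero, the answer depends just on the support $\Phi\subseteq X_1\times\cdots\times X_k$ of $T$, which is a $k$-partite $k$-uniform hypergraph, or \emph{$k$-graph}. The growth rate is then the \emph{asymptotic induced matching number} $\AQ(\Phi)$.

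There is a simple upper bound. For a probability distribution $\alpha$ on $\Phi$ with marginals $\alpha_1,\dots,\alpha_k$, write $H(\alpha_i)$ for the entropy in bits, and let
$$h(\Phi):=\max_\alpha\ \min_{i\in[k]} H(\alpha_i).$$
Then $\AQ(\Phi)\le\AQ(T)\le 2^{h(\Phi)}$. Call $\Phi$ \emph{tight} if each $X_i$ can be labeled injectively by integers so that the labels in every edge sum to zero. Building on Coppersmith and Winograd~\cite{CW90}, Strassen~\cite{Str91} proved that for $k=3$ every tight $\Phi$ satisfies
\begin{equation}\label{eq:formula}
\AQ(\Phi)=2^{h(\Phi)}.
\end{equation}

For $k\ge4$, tightness is not enough~\cite{CVZ19}, and the standard test case has been the following. For a partition $\lambda$ of $k$, let $\Phi_\lambda$ consist of all words of length $k$ in which the letter $j$ occurs $\lambda_j$ times. The tensor with this support and all coefficients $1$ is the \emph{Dicke tensor} $D_\lambda$. Arunachalam, Vrana and Zuiddam~\cite{AVZ20} conjectured that \eqref{eq:formula} holds for every $\Phi_\lambda$. The problem goes back to Vrana and Christandl~\cite{VC15}, and also appears as \cite[Question~1.3.3]{CVZ19}. Beyond $k=3$, it has been proved for $\lambda=(k-1,1)$ \cite{VC15,HX17,CVZ19}, for $\lambda=(2,2)$ \cite{CVZ19}, and for $\lambda=(k/2,k/2)$ with $k$ large or, by computer, with $k\le2000$ \cite{AVZ20}. We prove the full conjecture.

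\begin{theorem}\label{thm:dicke}
For every $k\ge3$ and every partition $\lambda$ of $k$, over any field,
$$\AQ(\Phi_\lambda)=\AQ(D_\lambda)=2^{H(\lambda/k)}.$$
\end{theorem}

In quantum terms, a Dicke state yields exactly $H(\lambda/k)$ GHZ states per copy under stochastic local operations and classical communication.

Our main result is that far less symmetry suffices, and it says exactly how much is needed. For a group $G\le S_k$, say that $\Phi$ is \emph{$G$-symmetric} if permuting its $k$ parts by any $g\in G$ gives a $k$-graph isomorphic to $\Phi$. Recall that a permutation group is \emph{primitive} if it is transitive and preserves no nontrivial partition. Call $G$ \emph{admissible} if $k=3$, or $G$ is primitive, or $G$ fixes one index and is primitive on the other $k-1$.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $G\le S_k$. Formula \eqref{eq:formula} holds for all tight $G$-symmetric $k$-graphs if and only if $G$ is admissible. In that case, every tensor with such a support $\Phi$, over any field, has asymptotic subrank and asymptotic slice rank equal to $2^{h(\Phi)}$.
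\end{theorem}

The case $k=3$ is Strassen's theorem. For prime $k$, symmetry under cyclic shifts is already enough. The case of one fixed index gives the asymptotic subrank of iterated multiplication in every finite-dimensional monomial algebra.

\subsection{The Laser Method and How We Iterate It}

We first describe the argument informally. The definitions are collected in Section~\ref{sec:prelims}.

The laser method fixes a distribution $\alpha$ on $\Phi$ and tries to keep many edges of $\Phi^n$ of type $\alpha$. It applies a random linear hash function to the vertices, and keeps those whose hash values lie in a set of Salem--Spencer type. The modulus has to be large enough that the surviving edges are disjoint, and small enough that the surviving vertices still lie in edges. For $k=3$, one modulus does both. For $k\ge4$, two edges through a common vertex can differ in a space of any dimension from $1$ to $k-2$, and the smaller this dimension is, the more likely they are to survive together. There may then be no suitable modulus, and the higher-order laser method of~\cite{CVZ19} pays for this in its bound.

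One step of our argument parallels the refined laser method of Alman and Vassilevska Williams~\cite{AV24}. They also face a situation in which hashing does not finish the job: after hashing with the modulus suited to $\alpha$, a large matching remains, but so do edges of other types with the same marginals. Their idea is to follow the hashing with a second random zeroing out, in which an unwanted term is less likely to survive than an edge of the matching, and then to delete one matching edge for each unwanted survivor.

We use such a step to make \emph{partial} progress. We keep track of subspaces $V_1,\dots,V_k$ of $\Q^k$, the \emph{conflict spaces}, such that any two edges with the same $i$th vertex differ only in directions from $V_i$. Once some $V_i$ is zero, every matching is induced. In one round we hash with the largest modulus that still leaves a matching of full size. Maximality of the modulus, together with submodularity of entropy, produces smaller spaces $V_i'$ modulo which the survivors fall into barely more classes than there are edges in the matching. The random zeroing out then leaves a single class at each vertex. Our unwanted objects are thus whole congruence classes, each of which may contain exponentially many edges. To remove a class at once, we sample an affine subspace where~\cite{AV24} samples independently.

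After the first round, a vertex determines more than its own hash value, and ordinary Salem--Spencer sets would waste vertices. We construct a replacement from quadratic forms adapted to the conflict spaces. The construction needs a min-cut condition on these spaces, and this is where admissibility enters.

Section~\ref{sec:sampling} presents the random zeroing out, Section~\ref{sec:behrend} constructs the sets used for hashing, and Section~\ref{sec:round} combines them into one round. In Section~\ref{sec:final} we iterate, and deduce Theorems~\ref{thm:dicke} and~\ref{thm:main}.

\subsection{Other Related Work}

\paragraph*{Multicolored Sum-Free Sets}
The closest earlier argument is due to Lov\'asz and Sauermann~\cite{LS19}, who constructed $k$-colored sum-free sets in $\Z_m^n$ of optimal growth rate for prime powers $m$. They show that one round of hashing suffices for their support, using an entropy inequality for subspaces under fully symmetric distributions. Their argument appears to adapt to $\Phi_\lambda$ and so to give another route to Theorem~\ref{thm:dicke}, although we have not seen this observed. Like them, we use submodularity of entropy on subspaces. We do not use their inequality, which fails under smaller groups. Section~\ref{sec:example} gives a cyclically symmetric $5$-graph on which the one-round bound of~\cite{CVZ19} is strictly below the truth.

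\paragraph*{Graph and Hypergraph Tensors}
Vrana and Christandl~\cite{VC17} proved that the asymptotic subrank of a hypergraph tensor is given by a minimum cut, extending Strassen's result for matrix multiplication~\cite{Str87}. Both proofs write a positive semidefinite form as a sum of local forms. Section~\ref{sec:behrend} does this for conflict spaces that need not be coordinate subspaces. Our construction is modeled on the rubber band embeddings of Linial, Lov\'asz and Wigderson~\cite{LLW88}.

\paragraph*{Recent Work on Higher-Order Tensors}
Brand et al.~\cite{BCK26} apply the laser method of~\cite{CVZ19} to the asymptotic rank of graph tensors. Botero et al.~\cite{BCF26} study obstructions to asymptotic restriction that come from cuts with several indices on each side. Chang, Gesmundo and Zuiddam~\cite{CGZ26} determine the border subrank of iterated multiplication in several families of algebras.

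\section{Preliminaries}\label{sec:prelims}

Throughout, $k\ge3$ and logarithms are to base $2$. We write $\bar S:=[k]\setminus S$ for $S\subseteq[k]$. The notations $o(n)$ and $\poly(n)$ refer to $n\to\infty$ with everything else fixed.

\subsection{Hypergraphs and Tensors}

The elements of a finite $k$-graph $\Phi\subseteq X_1\times\cdots\times X_k$ are its \emph{edges}, and $x_i$ is the $i$th \emph{vertex} of the edge $x$. Vertices in different parts are regarded as different, and vertices in no edge are ignored. An isomorphism relabels each part separately. To \emph{zero out} a vertex is to delete it along with all edges through it, and the $k$-graphs obtained by zeroing out are the \emph{induced subgraphs}. We write $\nu(\Phi)$ for the largest size of a matching, and $Q(\Phi)$ for the largest size of a matching that is an induced subgraph.

The product $\Phi\times\Psi$ has the edges $((x_1,y_1),\dots,(x_k,y_k))$ for $x\in\Phi$ and $y\in\Psi$. We set $\AQ(\Phi):=\lim_n Q(\Phi^n)^{1/n}=\sup_n Q(\Phi^n)^{1/n}$. Thus $\AQ(\Phi^m)=\AQ(\Phi)^m$, and passing to an induced subgraph cannot increase $\AQ$.

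The subrank $Q(T)$ of a tensor $T$ of order $k$ is the largest $r$ such that linear maps on the $k$ factors take $T$ to $\sum_{j=1}^r e_j^{\otimes k}$, and $\AQ(T):=\lim_n Q(T^{\otimes n})^{1/n}$. The slice rank of $T$ is the least number of terms in a decomposition of $T$ into tensors that are a product of a vector in one factor with a tensor on the others. It is at least $Q(T)$~\cite{Tao16}, and its asymptotic version is defined in the same way. The following bound is standard.

\begin{lemma}\label{lem:upper}
If $T$ has support $\Phi$, then $Q(\Phi^n)\le Q(T^{\otimes n})$, and $T^{\otimes n}$ has slice rank at most $\poly(n)\cdot2^{h(\Phi)n}$.
\end{lemma}

\begin{proof}
For the first claim, zero out variables and rescale. For the second, each edge of $\Phi^n$ has a vertex whose empirical distribution of letters has entropy at most $h(\Phi)$. There are at most $\poly(n)\cdot2^{h(\Phi)n}$ such vertices, and we use one slice for each.
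\end{proof}

\subsection{Tight Hypergraphs as Sets of Matrices}

Let
$$U:=\{u\in\Q^k: u_1+\cdots+u_k=0\},\qquad U_i:=\{u\in U:u_i=0\}.$$
Codimensions are taken in $U$. An \emph{embedded} $k$-graph is a finite set of integer $k\times D$ matrices with columns in $U$, where the $i$th vertex of an edge is its $i$th row. A tight $k$-graph is isomorphic to an embedded one with $D=1$. Conversely, an embedded $k$-graph is tight, since some linear map $\Z^D\to\Z$ is injective on its rows. Products are formed by writing matrices side by side.

For a subspace $V\subseteq U$, we write $x\equiv y\pmod V$ if all columns of $x-y$ lie in $V$, and $\Phi/V$ for the set of congruence classes of edges. If $V\subseteq U_i$, all edges in one class have the same $i$th vertex.

For a prime $M$, let $V_M\subseteq\F_M^k$ be the reduction of $V\cap\Z^k$ modulo $M$. It has the same dimension as $V$. A fixed integer matrix has the same rank over $\Q$ and over $\F_M$ once $M$ is large. So, for large $M$, fixed integer vectors spanning $V$ also span $V_M$, a fixed integer vector outside $V$ stays outside $V_M$, and $(V+V')_M=V_M+V'_M$.

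A group $G\le S_k$ acts on $U$ by permuting coordinates, and on matrices by permuting rows. An embedded $\Phi$ is \emph{$G$-invariant} if for each $g\in G$ some permutation of the $D$ columns takes $g\Phi$ to $\Phi$. For any embedded $\Phi$, the \emph{symmetrization}
$$\Phi^G:=\prod_{g\in G}g\Phi$$
is $G$-invariant, since each element of $G$ just permutes the factors. If $\Phi$ is $G$-symmetric, then $\Phi^G\cong\Phi^{|G|}$.

\subsection{Types and Entropy}

For a distribution $\beta$ on an embedded $\Phi$, let $H_\beta(V)$ be the entropy of the class modulo $V$ of a $\beta$-random edge. This is a continuous concave function of $\beta$, and only finitely many functions arise as $V$ varies. The class modulo $V\cap V'$ carries the same information as the pair of classes modulo $V$ and $V'$, and each of these two determines the class modulo $V+V'$. Submodularity of entropy therefore gives
\begin{equation}\label{eq:submod}
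H_\beta(V\cap V')+H_\beta(V+V')\le H_\beta(V)+H_\beta(V').
\end{equation}

An edge of $\Phi^n$ is a sequence of $n$ edges of $\Phi$, and its \emph{type} is its empirical distribution. There are $\poly(n)$ types. The usual estimates for multinomial coefficients give two further facts.
\begin{itemize}
\item[(T1)] The edges of type $\beta$ meet at most $2^{nH_\beta(V)}$ classes modulo $V$.
\item[(T2)] If types $\alpha^{(n)}$ converge to $\alpha$, there are $2^{nH(\alpha)+o(n)}$ edges of type $\alpha^{(n)}$. Each is congruent modulo $V$ to $2^{n(H(\alpha)-H_\alpha(V))+o(n)}$ edges of that type.
\end{itemize}

\subsection{Conflict Spaces}

Fix $G\le S_k$. A \emph{system} of conflict spaces is a tuple $\bV=(V_1,\dots,V_k)$ of subspaces $V_i\subseteq U_i$ with $gV_i=V_{g(i)}$ for all $g\in G$. An embedded $\Phi$ is \emph{controlled} by $\bV$ if, for all $x,y\in\Phi$ and all $i$,
$$x_i=y_i\quad\Longrightarrow\quad x\equiv y\pmod{V_i}.$$
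Every embedded $k$-graph is controlled by $(U_1,\dots,U_k)$. If $\bV$ controls $\Phi$, then it controls $\Phi^n$, $\Phi^G$ and all their induced subgraphs.

\section{Shrinking Conflict Spaces with Random Zeroing Outs}\label{sec:sampling}

The following is our version of \cite[Theorem~3.1]{AV24}. It says that if the number of congruence classes is not much larger than the size of a matching, then we can cheaply arrange that each vertex sees only one class.

\begin{theorem}\label{thm:sampling}
Fix $I\subseteq[k]$, subspaces $V_i'\subseteq U_i$ for $i\in I$, and an integer $b$. The following holds for every prime $p$ that is large enough in terms of these. Let $\Gamma$ be an embedded $k$-graph with entries in $[-b,b]$ and any number $D$ of columns, and let $N:=\sum_{i\in I}|\Gamma/V_i'|$. Then $\Gamma$ has an induced subgraph $\Psi$ with
$$\nu(\Psi)\ge\frac{\nu(\Gamma)}{p^{k-1}}-\frac{N}{p^k}$$
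such that, for each $i\in I$, edges of $\Psi$ with the same $i$th vertex are congruent modulo $V_i'$.
\end{theorem}

\begin{proof}
Choose $\theta\in\F_p^D$ and $z\in U_p$ independently and uniformly, where $U_p$ is the reduction of $U$ modulo $p$. Keep a vertex $x_i$ of part $i$ if $x_i\theta+z_i=0$. An edge $x$ then survives exactly when $x\theta+z=0$. For any fixed $\theta$, this has probability $p^{-(k-1)}$.

Fix a maximum matching $R$ in $\Gamma$. A \emph{rival} of $x\in R$ is a pair $(i,\xi)$ with $i\in I$ and $\xi\in\Gamma/V_i'$, such that the edges of $\xi$ have $i$th vertex $x_i$ but $x\notin\xi$. The rival \emph{survives} if some edge of $\xi$ does. Each pair is a rival of at most one edge of $R$, so there are at most $N$ rivals in total.

Consider a rival $(i,\xi)$ of $x$, and fix $y\in\xi$. If $x$ and some $y'\in\xi$ both survive, then
$$(x-y)\theta=(y'-y)\theta\in(V_i')_p.$$
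Some column of $x-y$ lies outside $V_i'$. Its entries are in $[-2b,2b]$, so for large $p$ it also lies outside $(V_i')_p$. Hence $(x-y)\theta\in(V_i')_p$ has probability at most $1/p$, and $x$ survives together with this rival with probability at most $p^{-k}$.

Let $R'$ be the set of surviving edges of $R$ with no surviving rival. We have shown that $\E|R'|\ge\nu(\Gamma)p^{-(k-1)}-Np^{-k}$. Fix an outcome attaining this, and let $\Psi$ be the subgraph induced on the vertices of $R'$. Let $y\in\Psi$ and $i\in I$. Then $y$ survives, and $y_i=x_i$ for a unique $x\in R'$. Since $x$ has no surviving rival, $y\equiv x\pmod{V_i'}$, which proves the last claim.
\end{proof}

\section{Salem--Spencer Sets for Conflict Spaces}\label{sec:behrend}

In this section $G$ is admissible, and $\bV$ is a system in which no $V_i$ is zero. We will find a proper subspace $K$ of $U$ that is invisible modulo each single $V_i$, together with a dense subset of it whose membership the $k$ parts can nevertheless test jointly.

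\begin{theorem}\label{thm:behrend}
There is a subspace $K\subsetneq U$ with $K+V_i=U$ for all $i$, such that for every large prime $M$ there is a set $Y\subseteq K_M$ with $|Y|\ge|K_M|\cdot2^{-O(\sqrt{\log M})}$ and
\begin{equation}\label{eq:local}
\bigcap_{i=1}^k\bigl(Y+(V_i)_M\bigr)=Y.
\end{equation}
\end{theorem}

\subsection{The Cut Condition}

For $S\subseteq[k]$, let $V_S:=\bigcap_{i\in S}V_i$, with $V_\emptyset:=U$, and let $w(S):=\dim V_S+\dim V_{\bar S}$. A vector of $U$ with $k-1$ zero coordinates is zero, so $V_{[k]\setminus\{i\}}=0$ and $w(\{i\})=\dim V_i$. The next lemma uses the atom argument from the study of connectivity in transitive graphs~\cite{Mad71}.

\begin{lemma}\label{lem:cut}
If $i\in S$ and $j\in\bar S$, then $w(S)\le\max\{\dim V_i,\dim V_j\}$.
\end{lemma}

\begin{proof}
This is immediate if $S$ or $\bar S$ is a singleton, which covers $k=3$. Otherwise, let $\Omega$ be the set of size $k$ or $k-1$ on which $G$ is primitive, and let $v$ be the common dimension of the $V_\ell$ for $\ell\in\Omega$. One of $S,\bar S$ is a nonempty proper subset of $\Omega$, and one of $i,j$ lies in $\Omega$. It therefore suffices to show that $w\le v$ on nonempty proper subsets of $\Omega$.

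Since $V_{A\cup B}=V_A\cap V_B$ and $V_{A\cap B}\supseteq V_A+V_B$, we have $w(A)+w(B)\le w(A\cap B)+w(A\cup B)$. Replacing $B$ by $\bar B$, and using that $w$ is unchanged by complementation, gives
$$w(A)+w(B)\le w(A\setminus B)+w(B\setminus A).$$
Among the nonempty proper subsets of $\Omega$ that maximize $w$, let $A$ be a smallest one. For $g\in G$, the set $gA$ is also a maximizer. If $gA\ne A$, then $A\setminus gA$ and $gA\setminus A$ are nonempty proper subsets of $\Omega$, so the inequality makes both of them maximizers. Minimality of $A$ forces $A\cap gA=\emptyset$. The sets $gA$ thus form an invariant partition of $\Omega$. By primitivity $A$ is a singleton, and $w(A)=v$.
\end{proof}

\subsection{Local Quadratic Forms}

Fix an index $s$ for which $\dim V_s$ is smallest. We use Edmonds' matroid intersection theorem~\cite{Edm70}: for two matroids on a set $L$ with rank functions $\rk$ and $\rk'$, the largest common independent set has size $\min_{A\subseteq L}\bigl(\rk(A)+\rk'(L\setminus A)\bigr)$.

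\begin{lemma}\label{lem:forms}
There are a subspace $K\subseteq U$ and rational quadratic forms $q_1,\dots,q_k$ on $U$ such that:
\begin{enumerate}
\item $U=K\oplus V_s$, and $K+V_j=U$ for all $j$;
\item $q_i(u+v)=q_i(u)$ for all $u\in U$ and $v\in V_i$;
\item $q:=q_1+\cdots+q_k$ is nonnegative, and vanishes exactly on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i\ne s$, choose a list $L_i$ of $2\codim V_i$ linear forms in general position in the annihilator of $V_i$ in $U^*$. However $L_i$ is split in two, one of the pieces spans this annihilator. Let $L$ be the disjoint union of the lists. For $t\in\Q^L$, define the symmetric bilinear form
$$b_t(u,u'):=\sum_{\ell\in L}t_\ell\,\ell(u)\,\ell(u').$$

Fix $j\ne s$. For $A\subseteq L$, let $\rk_s(A)$ and $\rk_j(A)$ be the ranks of the restrictions of $A$ to $V_s$ and to $V_j$. Given $A$, let $S$ consist of $s$ and all $i\notin\{s,j\}$ for which $A\cap L_i$ spans the annihilator of $V_i$. The common kernel of $A$ on $V_s$ lies in $V_S$, and the common kernel of $L\setminus A$ on $V_j$ lies in $V_{\bar S}$. Lemma~\ref{lem:cut} and the choice of $s$ give $w(S)\le\dim V_j$, so
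$$\rk_s(A)+\rk_j(L\setminus A)\ge\dim V_s+\dim V_j-w(S)\ge\dim V_s.$$
By matroid intersection, some $\dim V_s$ forms in $L$ are independent both on $V_s$ and on $V_j$. When $t$ is their indicator vector, $b_t$ has rank $\dim V_s$ on $V_s\times V_j$. So some maximal minor of this pairing is a nonzero polynomial in $t$.

Choose $t$ with positive rational entries at which these $k-1$ polynomials are all nonzero, and put $b:=b_t$. This form is positive definite because $V_{[k]\setminus\{s\}}=0$. Let $K:=V_s^\perp$ with respect to $b$, so that $U=K\oplus V_s$. For $j\ne s$, the rank condition says that $(K+V_j)^\perp=V_s\cap V_j^\perp=0$. This proves the first property.

Let $\pi$ be the projection onto $K$ along $V_s$, and define
$$q_s(u):=-b(\pi u,\pi u),\qquad q_i(u):=\sum_{\ell\in L_i}t_\ell\,\ell(u)^2\quad(i\ne s).$$
The second property is clear. The third holds because $q(u)=b(u-\pi u,u-\pi u)$.
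\end{proof}

\subsection{Proof of Theorem~\ref{thm:behrend}}

We follow Behrend's construction~\cite{Beh46}, with the forms $q_i$ in place of the Euclidean norm. Take $K$ and the $q_i$ from Lemma~\ref{lem:forms}, and scale the forms by a common factor so that they are integral on $U\cap\Z^k$. Since $V_s\ne0$, we have $K\ne U$. Let $\kappa_1,\dots,\kappa_d$ be a basis of the lattice $K\cap\Z^k$. For a positive integer $B$, our digits will be
$$\Delta:=\{c_1\kappa_1+\cdots+c_d\kappa_d: c_1,\dots,c_d\in\{0,\dots,B-1\}\}.$$
Let $A$ be an integer matrix whose kernel in $(\Q^k)^k$ is
$$\{(u+v_1,\dots,u+v_k):u\in U,\ v_i\in V_i\}.$$
There is a positive integer $C$, independent of $B$, such that all entries of $A(\delta_1,\dots,\delta_k)$ have absolute value less than $CB$ whenever $\delta_1,\dots,\delta_k\in\Delta$.

Set $t:=\lfloor\sqrt{\log M}\rfloor$ and $B:=\lfloor M^{1/t}/C\rfloor$, so that $(CB)^t\le M$. For $a=(a^0,\dots,a^{t-1})\in\Delta^t$, let $\bar a:=\sum_{\tau}(CB)^\tau a^\tau$. The coordinates of $\bar a$ in the basis $\kappa_1,\dots,\kappa_d$ lie in $[0,M)$ and determine $a$, so $a\mapsto\bar a\bmod M$ is injective. The $k$-tuple $\bigl(\sum_\tau q_i(a^\tau)\bigr)_{i\in[k]}$ takes $O(tB^2)^k$ values. Let $Z\subseteq\Delta^t$ be a largest set on which it is constant, and let $Y:=\{\bar a\bmod M:a\in Z\}$. Then
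$$|Y|\ge\frac{B^{dt}}{O(tB^2)^k}\ge M^d\cdot2^{-O(\sqrt{\log M})}.$$

To prove \eqref{eq:local}, suppose that $u\in\bar a_i+(V_i)_M$ for every $i$, with $a_1,\dots,a_k\in Z$. Then
$$\sum_\tau(CB)^\tau A(a_1^\tau,\dots,a_k^\tau)=A(\bar a_1,\dots,\bar a_k)\equiv0\pmod M.$$
Each entry on the left has absolute value less than $(CB)^t\le M$, so it is zero. Reducing modulo $CB$ repeatedly shows that $A(a_1^\tau,\dots,a_k^\tau)=0$ for every $\tau$. Hence there are $u^\tau\in U$ with $a_i^\tau\in u^\tau+V_i$ for all $i$. By Lemma~\ref{lem:forms} and the choice of $Z$,
$$\sum_\tau q(u^\tau)=\sum_i\sum_\tau q_i(a_i^\tau)=\sum_i\sum_\tau q_i(a_s^\tau)=\sum_\tau q(a_s^\tau)=0.$$
So each $u^\tau$ lies in $K$, and $K\cap V_s=0$ gives $u^\tau=a_s^\tau$. It follows that $\bar a_i-\bar a_s\in V_i$, and therefore $u-\bar a_s\in(V_i)_M$, for every $i$. Vectors in $(V_i)_M$ have $i$th coordinate zero, so $u=\bar a_s\bmod M$ belongs to $Y$. The other inclusion is trivial. \qed

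\section{One Round of the Laser Method}\label{sec:round}

\begin{theorem}\label{thm:round}
Let $G$ be admissible, let $\bV$ be a system in which no $V_i$ is zero, and let $\Phi$ be a nonempty $G$-invariant embedded $k$-graph controlled by $\bV$. There is a system $\bV'\ne\bV$, with $V_i'\subseteq V_i$ for all $i$, that has the following property. For every $\eps>0$ and all large $n$, the power $\Phi^n$ has an induced subgraph $\Psi$ that is controlled by $\bV'$ and satisfies
$$\nu(\Psi)\ge2^{(h(\Phi)-\eps)n}.$$
\end{theorem}

\subsection{Proof Plan}

Step 1 chooses the hashing rate $\mu$ and the new system $\bV'$. Step 2 hashes at this rate and shows that a matching of full size survives. Edges of many other types survive as well. In Step 3 we see that each type either occupies few vertices, which we zero out, or meets few classes modulo the $V_i'$. Step 4 removes the surplus classes using Theorem~\ref{thm:sampling}.

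Write $h:=h(\Phi)$, and take $K$ from Theorem~\ref{thm:behrend}. Since $K$ need not be $G$-invariant, we will use one hash function for each $g\in G$, with target $gK$. The number of hash constraints that are visible modulo a subspace $V$ is then
$$\rho(V):=\sum_{g\in G}\codim(V+gK).$$
We have $\rho(gV)=\rho(V)$ and $\rho(0)>0$. Also $\rho(V_i)=0$, because $V_i+gK=g(V_{g^{-1}(i)}+K)=U$. Finally, $(V\cap V')+gK\subseteq(V+gK)\cap(V'+gK)$ implies
\begin{equation}\label{eq:supermod}
\rho(V\cap V')+\rho(V+V')\ge\rho(V)+\rho(V').
\end{equation}

\subsection{Step 1: Choosing the rate and the new conflict spaces}

Let $\mathcal V$ be the family of all subspaces contained in at least one $V_i$. For $\mu\ge0$, let $\mathcal D_\mu$ be the set of distributions $\beta$ on $\Phi$ such that
\begin{equation}\label{eq:constraints}
H_\beta(V)-\mu\rho(V)\ge h\qquad\text{for all }V\in\mathcal V.
\end{equation}
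Only finitely many of these constraints are distinct. A distribution attaining $h$ lies in $\mathcal D_0$, since a class modulo $V\subseteq V_i$ determines the $i$th vertex. The constraint for $V=0$ makes $\mathcal D_\mu$ empty for large $\mu$. By compactness, there is a largest $\mu$ for which $\mathcal D_\mu$ is nonempty. Fix this $\mu$, and write
$$\mathcal D:=\mathcal D_\mu,\qquad f_\beta(V):=H_\beta(V)-\mu\rho(V).$$
Call $V\in\mathcal V$ \emph{critical} if $f_\beta(V)=h$ for every $\beta\in\mathcal D$.

\begin{lemma}\label{lem:critical}
Some critical subspace has $\rho(V)>0$. The intersection of two critical subspaces of the same $V_i$ is critical. If $V$ is critical, so is $gV$ for every $g\in G$.
\end{lemma}

\begin{proof}
If the first claim fails, then each of the finitely many constraints with $\rho(V)>0$ is strict at some $\beta\in\mathcal D$. By concavity, the average of these distributions satisfies all constraints, and satisfies those with $\rho(V)>0$ strictly. We could then increase $\mu$, a contradiction.

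Next let $V,V'\subseteq V_i$ be critical, and let $\beta\in\mathcal D$. By \eqref{eq:submod} and \eqref{eq:supermod}, we have $f_\beta(V\cap V')+f_\beta(V+V')\le2h$. Both terms are at least $h$ by \eqref{eq:constraints}, so both equal $h$.

Finally, permuting the rows by $g$ and then suitably permuting the columns is a bijection of $\Phi$. It takes each distribution $\beta$ to a distribution $\beta'$ with $f_{\beta'}(gV)=f_\beta(V)$ for all $V$. As $g$ permutes $\mathcal V$, the map $\beta\mapsto\beta'$ permutes $\mathcal D$, and the last claim follows.
\end{proof}

Let $I$ be the set of $i$ for which $V_i$ contains a critical subspace. For $i\in I$, let $V_i'$ be the smallest critical subspace of $V_i$, and for $i\notin I$ let $V_i':=V_i$. By Lemma~\ref{lem:critical}, $\bV'$ is a well-defined system. It differs from $\bV$, because a subspace $V\subseteq V_i$ with $\rho(V)>0$ is not all of $V_i$.

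Set $\delta:=\eps/(2k)$. The distributions $\beta$ with $f_\beta(V_i')\ge h+\delta$ for some $i\in I$ form a compact set that is disjoint from $\mathcal D$. On this set, the continuous function $\min_{V\in\mathcal V}f_\beta(V)$ is less than $h$. So there is an $\eta>0$ such that every distribution $\beta$ on $\Phi$ satisfies at least one of the following:
\begin{itemize}
\item[(A)] $f_\beta(V)\le h-\eta$ for some $V\in\mathcal V$;
\item[(B)] $f_\beta(V_i')\le h+\delta$ for all $i\in I$.
\end{itemize}

\subsection{Step 2: Hashing while keeping a large matching}

Let $M$ be a prime between $n2^{\mu n}$ and $2n2^{\mu n}$, and let $Y\subseteq K_M$ be given by Theorem~\ref{thm:behrend}. Let $D$ be the number of columns of $\Phi$. For each $g\in G$, choose $\theta_g\in\F_M^{Dn}$ and $z_g\in U_M$ uniformly, all independently, and for $x\in\Phi^n$ define
$$\varphi_g(x):=x\theta_g+z_g\in U_M.$$
For any subspace $V$,
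\begin{equation}\label{eq:respect}
x\equiv y\pmod V\quad\Longrightarrow\quad\varphi_g(x)-\varphi_g(y)\in V_M.
\end{equation}

Keep the $i$th vertex of an edge $x$ if $\varphi_g(x)\in gY+(V_i)_M$ for all $g\in G$, and zero it out otherwise. Since $\bV$ controls $\Phi^n$, \eqref{eq:respect} shows that this rule depends only on the vertex. Let $\Gamma_1$ be the resulting induced subgraph. Applying $g$ to \eqref{eq:local} gives $\bigcap_i(gY+(V_i)_M)=gY$, so
$$\Gamma_1=\{x\in\Phi^n:\varphi_g(x)\in gY\text{ for all }g\in G\}.$$

\begin{lemma}\label{lem:matching}
$\E[\nu(\Gamma_1)]\ge2^{hn-o(n)}$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\mathcal D$ and types $\alpha^{(n)}\to\alpha$. Let $C_1$ be the number of edges of type $\alpha^{(n)}$ in $\Gamma_1$. Let $C_2$ be the number of ordered pairs of such edges, not necessarily distinct, that share a vertex. Each edge lies in $\Gamma_1$ with probability $(|Y|/|U_M|)^{|G|}=M^{-\rho(0)}2^{-o(n)}$, so (T2) gives
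$$\E[C_1]=2^{nH(\alpha)+o(n)}M^{-\rho(0)}.$$

Suppose that $x,y\in\Phi^n$ share a vertex, and let $V$ be the span of the columns of $x-y$. Then $V\in\mathcal V$. These columns come from a finite set that depends only on $\Phi$. So there are $O(1)$ possibilities for $V$, and for large $n$ the columns span $V_M$. Hence $(x-y)\theta_g$ is uniform on $V_M$. It is independent of $\varphi_g(x)$, because $z_g$ is uniform, and it lies in $(gK)_M$ with probability $M^{\dim K-\dim(V+gK)}$. Multiplying over $g$,
$$\Pr[x,y\in\Gamma_1]\le M^{-\rho(0)}\cdot M^{-(\rho(0)-\rho(V))}.$$
By (T2), at most $2^{n(2H(\alpha)-H_\alpha(V))+o(n)}$ pairs of edges of type $\alpha^{(n)}$ have a given span $V$. Their contribution to $\E[C_2]$ is thus at most $\E[C_1]^2\cdot2^{-nf_\alpha(V)+o(n)}$. Since $f_\alpha(V)\ge h$,
$$\E[C_2]\le\E[C_1]^2\cdot2^{-hn+o(n)}.$$

For every $r\in[0,1]$ we have $\nu(\Gamma_1)\ge rC_1-r^2C_2$. To see this, select each of the $C_1$ edges with probability $r$, and discard one edge from each selected pair of distinct intersecting edges. Take $r:=\E[C_1]/(2\E[C_2])$, which is at most $1$ because $C_2\ge C_1$. This gives $\E[\nu(\Gamma_1)]\ge\E[C_1]^2/(4\E[C_2])\ge2^{hn-o(n)}$.
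\end{proof}

\subsection{Step 3: Removing the types that occupy few vertices}

\begin{lemma}\label{lem:classes}
For every type $\beta$ and subspace $V\subseteq U$, the expected number of classes modulo $V$ that contain an edge of $\Gamma_1$ of type $\beta$ is at most $2^{nf_\beta(V)}$.
\end{lemma}

\begin{proof}
By (T1), there are at most $2^{nH_\beta(V)}$ candidate classes. If the class of $x$ meets $\Gamma_1$, then \eqref{eq:respect} gives $\varphi_g(x)\in(V+gK)_M$ for all $g$. This has probability $M^{-\rho(V)}\le2^{-n\mu\rho(V)}$.
\end{proof}

For each type $\beta$ satisfying (A), fix an index $i$ and a subspace $V\subseteq V_i$ with $f_\beta(V)\le h-\eta$, and zero out the $i$th vertex of every edge of type $\beta$ in $\Gamma_1$. Let $\Gamma_2$ be what remains. A class modulo $V$ has only one $i$th vertex, so by Lemma~\ref{lem:classes} we zero out at most $\poly(n)\cdot2^{(h-\eta)n}$ vertices in expectation. Each of them costs at most one edge of a matching. Therefore
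\begin{equation}\label{eq:nu2}
\E[\nu(\Gamma_2)]\ge2^{hn-o(n)}.
\end{equation}
The type of every edge of $\Gamma_2$ satisfies (B). So, by Lemma~\ref{lem:classes} again, the number $N:=\sum_{i\in I}|\Gamma_2/V_i'|$ satisfies
\begin{equation}\label{eq:N}
\E[N]\le\poly(n)\cdot2^{(h+\delta)n}.
\end{equation}

\subsection{Step 4: Leaving one class at each vertex}

Let $p$ be a prime between $2^{2\delta n}$ and $2^{2\delta n+1}$. By \eqref{eq:nu2} and \eqref{eq:N}, we can fix the hash functions so that
$$\nu(\Gamma_2)-N/p\ge2^{hn-o(n)}.$$
The entries of $\Gamma_2$ are bounded independently of $n$, so Theorem~\ref{thm:sampling} applies for large $n$. It gives an induced subgraph $\Psi$ with
$$\nu(\Psi)\ge p^{-(k-1)}\cdot2^{hn-o(n)}=2^{(h-2(k-1)\delta)n-o(n)}\ge2^{(h-\eps)n}.$$
Edges of $\Psi$ with the same $i$th vertex are congruent modulo $V_i'$. For $i\in I$ this is the conclusion of Theorem~\ref{thm:sampling}, and for $i\notin I$ it already holds in $\Phi^n$. This proves Theorem~\ref{thm:round}. \qed

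\section{Determining the Asymptotic Subrank}\label{sec:final}

\subsection{Iterating the Rounds}

\begin{lemma}\label{lem:iterate}
Let $G$ be admissible, and let $\Phi$ be a nonempty embedded $k$-graph controlled by a system $\bV$. Then $\AQ(\Phi^G)\ge\nu(\Phi)^{|G|}$. If no $V_i$ is zero, then also $\log\AQ(\Phi^G)\ge h(\Phi^G)$.
\end{lemma}

\begin{proof}
We use induction on $\sum_i\dim V_i$, for all $\Phi$ at once. Let $\Gamma:=\Phi^G$. It is $G$-invariant and controlled by $\bV$, and $\nu(\Gamma)\ge\nu(\Phi)^{|G|}$. If some $V_i$ is zero, then an edge of $\Gamma$ is determined by its $i$th vertex. Every matching in $\Gamma$ is then induced, and we are done.

Otherwise, apply Theorem~\ref{thm:round} to $\Gamma$. For any $\eps>0$ and large $n$, we get an induced subgraph $\Psi$ of $\Gamma^n$ with $\nu(\Psi)\ge2^{(h(\Gamma)-\eps)n}$ that is controlled by a smaller system. Now $\Psi^G$ is an induced subgraph of $(\Gamma^n)^G\cong\Gamma^{n|G|}$, so the induction hypothesis gives
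$$\AQ(\Gamma)^{n|G|}\ge\AQ(\Psi^G)\ge\nu(\Psi)^{|G|}\ge2^{(h(\Gamma)-\eps)n|G|}.$$
Letting $\eps\to0$ proves the second claim. The first follows, since the uniform distribution on a maximum matching shows that $h(\Gamma)\ge\log\nu(\Gamma)$.
\end{proof}

Now let $G$ be admissible, and let $\Phi$ be tight and $G$-symmetric. Embed $\Phi$, and apply Lemma~\ref{lem:iterate} with the system $(U_1,\dots,U_k)$, whose spaces have dimension $k-2\ge1$. Since $\Phi^G\cong\Phi^{|G|}$,
$$|G|\log\AQ(\Phi)\ge h(\Phi^{|G|})\ge|G|\,h(\Phi),$$
where the last inequality comes from product distributions. Together with Lemma~\ref{lem:upper}, this proves the assertions of Theorem~\ref{thm:main} for admissible groups.

\subsection{Groups That Are Not Admissible}

The counterexamples are supports of hypergraph tensors. Let $\mathcal E$ be a $G$-invariant family of subsets of $[k]$, each of size at least $2$. The $k$-graph $\Phi_{\mathcal E}$ has one edge for each $a\in\{0,1\}^{\mathcal E}$, with $i$th vertex $(a_E)_{E\ni i}$. It is $G$-symmetric. It is also tight: use one column $a_Eu_E$ for each $E$, where $u_E\in U$ is an integer vector with support $E$. The uniform distribution shows that $h(\Phi_{\mathcal E})$ is the minimum degree of $\mathcal E$.

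Suppose that $\emptyset\ne S\subsetneq[k]$, and that exactly $c$ members of $\mathcal E$ meet both $S$ and $\bar S$. If two edges $x,y$ of $\Phi_{\mathcal E}^n$ agree on the $cn$ corresponding bits, then some edge agrees with $x$ on $S$ and with $y$ on $\bar S$. In an induced matching this forces $x=y$. Hence $\log\AQ(\Phi_{\mathcal E})\le c$.

Let $G$ be a group that is not admissible, so that $k\ge4$. If $G$ preserves no set of size between $2$ and $k-2$, then it is transitive or has two orbits, of sizes $1$ and $k-1$. So one of the following cases applies.
\begin{itemize}
\item $G$ preserves a set $S$ with $2\le|S|\le k-2$. For $\mathcal E=\{S,\bar S\}$, we get $h=1$ and $c=0$.
\item $G$ is transitive and preserves a nontrivial partition. Taking this partition as $\mathcal E$ and one of its blocks as $S$, we again get $h=1$ and $c=0$.
\item $G$ fixes an index $o$, is transitive on the others, and preserves a nontrivial partition $B_1,\dots,B_t$ of them. Let $\mathcal E$ consist of all the sets $B_j$ and $B_j\cup\{o\}$, and let $S=B_1$. Then $h=2$ and $c=1$.
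\end{itemize}
In each case \eqref{eq:formula} fails, which completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Dicke Tensors and Other Consequences}

\begin{corollary}\label{cor:dicke}
Let $\Phi$ be a nonempty subset of $\Phi_\lambda$ that is invariant under a primitive group of permutations of the $k$ positions. Then every tensor $T$ with support $\Phi$ satisfies $\AQ(T)=\AQ(\Phi)=2^{H(\lambda/k)}$.
\end{corollary}

\begin{proof}
The letters in every edge have the same sum, so $\Phi$ is tight. The $k$ marginals of any distribution on $\Phi$ average to $\lambda/k$, so $h(\Phi)\le H(\lambda/k)$ by concavity. By transitivity, all marginals of the uniform distribution equal $\lambda/k$, so equality holds. Now apply Theorem~\ref{thm:main}.
\end{proof}

The case $\Phi=\Phi_\lambda$ is Theorem~\ref{thm:dicke}. The corollary also covers every translation-invariant state of $k$ qubits on a ring that has a definite Hamming weight, when $k$ is prime.

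\begin{corollary}
Let $\mathcal A=\F[t_1,\dots,t_r]/J$ be a nonzero finite-dimensional algebra, where $J$ is a monomial ideal, and let $\mathcal B\subseteq\Z^r$ be the set of exponents of the monomials outside $J$. For $m\ge2$, the tensor $T$ of the multiplication map $\mathcal A^m\to\mathcal A$ satisfies
$$\log\AQ(T)=\max\ \min\{H(a_1),\dots,H(a_m),H(a_1+\cdots+a_m)\},$$
where the maximum is over jointly distributed $a_1,\dots,a_m\in\mathcal B$ whose sum always lies in $\mathcal B$.
\end{corollary}

\begin{proof}
In the monomial basis, the support is embedded as the set of matrices with rows $a_1,\dots,a_m$ and $-\sum_ja_j$. It is symmetric under the admissible group $S_m\le S_{m+1}$.
\end{proof}

In applications of the laser method one usually symmetrizes the tensor first. After that, no symmetry assumption is needed.

\begin{corollary}
For every tight $k$-graph $\Phi$ and every primitive $G\le S_k$,
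$$\frac1{|G|}\log\AQ(\Phi^G)=\max_\alpha\frac1k\sum_{i=1}^kH(\alpha_i).$$
\end{corollary}

\begin{proof}
By subadditivity, the marginal entropies of any distribution on $\Phi^G$ sum to at most $|G|\max_\alpha\sum_iH(\alpha_i)$. Independent copies of a maximizing $\alpha$ attain this sum, and by transitivity they make all $k$ entropies equal. This determines $h(\Phi^G)$, and Theorem~\ref{thm:main} applies to $\Phi^G$.
\end{proof}

\subsection{Comparison with the One-Round Bound}\label{sec:example}

Let $\Phi$ consist of the five cyclic shifts of $(1,1,0,0,0)$. By Corollary~\ref{cor:dicke},
$$\log\AQ(\Phi)=H(2/5,3/5)>0.97.$$
We check that the higher-order laser method of~\cite{CVZ19}, applied to $\Phi$, gives strictly less. Its bound, as stated in \cite[Theorem~1.3]{AVZ20}, is
$$\max_P\Bigl(H(P)-(k-2)\max_{R,P'}\frac{H(P')-H(P)}{r(R)}\Bigr).$$
Here $P$ is a distribution on $\Phi$. The relation $R\subseteq\Phi\times\Phi$ is not contained in the diagonal, and its pairs agree in one fixed position. The number $r(R)$ is the dimension spanned by the differences of these pairs under a tight labeling. Finally, $P'$ is a distribution on $R$ whose two edges both have the same $k$ marginals as $P$.

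For an equivalence relation $R$, we may let $P'$ draw $x$ from $P$ and then resample within the class of $x$. Then $H(P')-H(P)$ is the entropy of $x$ given its class. The relation of having the same $i$th vertex has $r(R)\le3$, so the expression in parentheses is at most $\min_iH(P_i)$. This is less than $H(2/5,3/5)$ unless every position equals $1$ with probability $2/5$, which forces $P$ to be uniform. The relation whose only nontrivial class consists of the three edges with $x_1=0$ has $r(R)\le2$. For uniform $P$, it bounds the expression by
$$\log5-\tfrac32\cdot\tfrac35\log3<0.9.$$
The minimum of these two upper bounds is continuous in $P$ and is everywhere below $H(2/5,3/5)$. So the one-round bound is not tight, even for a $k$-graph with five edges.

\end{document}
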